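\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\WW}{\mathbb W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\F}{\mathrm F}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Mean field rough differential equations\\ by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
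\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Bailleul, Catellier and Delarue for the equation
\[
dX_t=\F\big(X_t,\cL(X_t)\big)\,dW_t,
\]
driven by a random rough path $W$. For a distance built from a suitable random weight, the Picard map is a contraction on the whole time interval, uniformly in the realization of the noise. The two tail assumptions of the original theorem are replaced by a weaker one, namely a single exponential moment of the local accumulation of the noise.

\medskip
\noindent\textbf{Keywords.} Mean field interaction, rough differential equations, controlled paths, weighted norms
\end{abstract}

\section{Introduction}

Since Kac \cite{Kac} and McKean \cite{McKean}, one describes a large population of weakly interacting particles by following a typical particle, whose motion depends on its own law; see \cite{Sznitman}. When the noise is a random rough path in the sense of Lyons \cite{Lyons}, this leads to the equation
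\begin{equation}\label{eq:main}
dX_t(\omega)=\F\big(X_t(\omega),\cL(X_t)\big)\,dW_t(\omega),\qquad 0\le t\le T.
\end{equation}
Here $X$ takes values in $\RR^d$, the law of $X_t$ is $\cL(X_t)$, and $W$ takes values in $\RR^m$ and has finite $p$-variation for some $p\in[2,3)$.

Cass and Lyons \cite{CassLyons}, and then Bailleul \cite{Bailleul}, proved well-posedness when the law enters only through a drift. Interaction in the diffusivity is harder, because $t\mapsto\cL(X_t)$ need not be more regular than $W$. That case was settled by Bailleul, Catellier and Delarue \cite{BCD}, using Lions' derivative and the iterated integrals of two independent copies of the noise. Their theorem underlies the propagation of chaos results of \cite{BCD2}. Delarue and Salkeld \cite{DS} have extended the associated calculus to rougher signals, without addressing the fixed point problem. Friz, Hocquet and L\^e \cite{FHL} have solved a different equation, in which the rough signal is common to all particles and the individual noise is Brownian.

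The purpose of this note is to give a short proof of the main theorem of \cite{BCD}, in the slightly stronger form below. The framework is that of \cite{BCD}, and it is recalled in the text:
\begin{itemize}
\item the noise comes with a random control $w$, and $N([0,T],\alpha)$ is the number of successive intervals on which $w^{1/p}$ reaches the level $\alpha$ (Section \ref{sec:setup});
\item the \textbf{Regularity assumptions} on $\F$, which involve a constant $\Lambda>0$, are Regularity assumptions 1 and 2 of \cite{BCD} (Section \ref{sec:nonlinear});
\item solutions are understood as in \cite[Definition 4.1]{BCD} (Definition \ref{def:solution}).
\end{itemize}

\begin{thm}\label{thm:main}
There is $\varepsilon>0$, depending only on $p,d,m$, with the following property. Suppose that $\F$ satisfies the \textbf{Regularity assumptions} and that
\begin{equation}\label{eq:moment}
\EE\Big[2^{16\,N([0,T],\,\varepsilon/\Lambda)}\Big]<\infty .
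\end{equation}
Then, for every square-integrable initial condition $X_0$, equation \eqref{eq:main} has a solution on $[0,T]$, and any two solutions coincide almost surely.
\end{thm}

Theorem 1.1 of \cite{BCD} reaches the same conclusion under the assumptions
\begin{equation}\label{eq:tails}
\PP\big(w(0,T)\ge t\big)\le c_1e^{-t^{\varepsilon_1}},\qquad
\PP\big(N([0,T],\alpha)\ge t\big)\le c_2(\alpha)e^{-t^{1+\varepsilon_2(\alpha)}}\quad\text{for all }\alpha>0,
\end{equation}
with positive constants $c_1,\varepsilon_1,c_2(\alpha),\varepsilon_2(\alpha)$. The second of these implies \eqref{eq:moment}, so that theorem is contained in Theorem \ref{thm:main}.

The difficulty is that a perturbation of the solution spreads in two ways. Along one trajectory it is amplified on each of $N$ random time intervals. Through the law, it is also passed to every other trajectory. In \cite{BCD} the two effects are followed by a double induction, on the rank of the Picard iterate and on the random interval. This produces factors of the form $\big(C(1+w(0,T)^{1/p})\big)^{2N}$, whose moments are estimated by means of \eqref{eq:tails}. One obtains a solution in small time, and the local solutions are then glued.

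We replace these steps by the choice of a weight. After a rescaling, let $N(s,t)$ be the accumulation of size $1$ on $[s,t]$, and set
\[
\rho_t:=\sup_{0\le s\le t}e^{\lambda s}\,2^{N(s,t)} .
\]
This process at least doubles over each random interval, which absorbs the first effect. For large $\lambda$, the $\LL^{16}$-norm of $\rho_t$ is at most twice \emph{any} of its values, which absorbs the second. Both facts take a few lines (Lemma \ref{lem:weight}), and they make the Picard map a contraction on $[0,T]$. We also avoid the term by term expansion of differences of Lions derivatives in \cite[Proposition 4.3]{BCD}. Indeed, the particle and the population form together one controlled path in a Banach space (Lemma \ref{lem:lift}), to which the ordinary composition estimates apply.

Apart from the random weight, which we have not met elsewhere, the ingredients are known ones. Deterministic exponential weights go back to Bielecki \cite{Bielecki}; see \cite{GubinelliNotes} for weighted norms in the presence of irregular signals. Bounds that are exponential in $N$ are due to Cass, Litterer and Lyons \cite{CLL}, and exponential moments of $N$ already serve for mean field equations in \cite{CassLyons}. From \cite{BCD} we take the idea of pairing a realization with the random variable itself, and the inequality \eqref{eq:average} on the control, which our weight imitates. The use of differentiability of the Lions lift along a smaller Lebesgue space comes from \cite{FHL}, where it is also checked that this covers the coefficients of \cite{BCD}. Propositions \ref{prop:integral} and \ref{prop:composition} are versions of standard estimates of Gubinelli's theory \cite{Gubinelli,FrizHairer}. We prove all the estimates that we use.

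Section \ref{sec:setup} introduces the noise and the weight, Section \ref{sec:controlled} contains the calculus of controlled paths, and Theorem \ref{thm:main} is proved in Section \ref{sec:solving}.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item $(\Omega,\mathcal F,\PP)$ is a completed atomless Polish probability space, and $\langle\cdot\rangle_r$ is the norm of $\LL^r(\Omega)$. We write $Z(\omega)$ for a realization of $Z$, and $Z(\cdot)$ for $Z$ seen as a point of $\LL^r$. We set $E_r:=\RR^d\times\LL^r(\Omega;\RR^d)$.
\item $\cS:=\{(s,t):0\le s\le t\le T\}$, and $Z_{s,t}:=Z_t-Z_s$ for a path $Z$. The canonical basis of $\RR^m$ is $(e_j)$.
\item Products of normed spaces carry the maximum norm. Matrices, and spaces $\mathscr L(E,V)$ of bounded linear maps, carry the operator norm. For a Fr\'echet differentiable map $g$ between Banach spaces, $\|g\|_{C^{1,1}}:=\sup|g|\vee\sup|Dg|\vee\operatorname{Lip}(Dg)$.
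\item $C$ denotes a constant that depends only on $p,d,m$ and may change from line to line.
\end{itemize}

\section{Rough Set-Up and Random Weight}\label{sec:setup}

\subsection{Algebraic and analytical conditions}

The noise consists of measurable maps $W:\Omega\to\mathcal C([0,T];\RR^m)$, $\WW:\Omega\to\mathcal C(\cS;\RR^{m\times m})$ and $\WW^{\indep}:\Omega^2\to\mathcal C(\cS;\RR^{m\times m})$, together with a measurable \textbf{control} $w:\Omega\to\mathcal C(\cS;\RR_+)$. One thinks of $\WW^{\indep}_{s,t}(\omega',\omega)$ as $\int_s^tW_{s,u}(\omega')\otimes dW_u(\omega)$. For all $\omega\in\Omega$ and $s\le u\le t$, we assume Chen's relations
\begin{equation}\label{eq:chen}
\begin{aligned}
\WW_{s,t}(\omega)&=\WW_{s,u}(\omega)+\WW_{u,t}(\omega)+W_{s,u}(\omega)\otimes W_{u,t}(\omega),\\
\WW^{\indep}_{s,t}(\cdot,\omega)&=\WW^{\indep}_{s,u}(\cdot,\omega)+\WW^{\indep}_{u,t}(\cdot,\omega)+W_{s,u}(\cdot)\otimes W_{u,t}(\omega),
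\end{aligned}
\end{equation}
the bounds
\begin{equation}\label{eq:bounds}
\begin{aligned}
|W_{s,t}(\omega)|\vee\langle W_{s,t}(\cdot)\rangle_8&\le w(s,t,\omega)^{1/p},\\
|\WW_{s,t}(\omega)|\vee\langle\WW^{\indep}_{s,t}(\cdot,\omega)\rangle_8&\le w(s,t,\omega)^{2/p},
\end{aligned}
\end{equation}
the super-additivity $w(s,u,\omega)+w(u,t,\omega)\le w(s,t,\omega)$, and
\begin{equation}\label{eq:average}
\langle w(s,t,\cdot)\rangle_8\le 2\,w(s,t,\omega).
\end{equation}
Every rough set-up and every control in the sense of \cite[Section 2]{BCD} satisfy these conditions, which are imposed there, among others, with an exponent $q\ge8$. Note that $w$ vanishes on the diagonal and increases with the interval.

Set $U:=\RR^m\times\LL^8(\Omega;\RR^m)$. We gather the data into the following elements of $U$, for $1\le j\le m$:
\[
\widehat W_{s,t}(\omega):=\big(W_{s,t}(\omega),W_{s,t}(\cdot)\big),\qquad
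\widehat\WW^j_{s,t}(\omega):=\big(\WW_{s,t}(\omega)e_j,\ \WW^{\indep}_{s,t}(\cdot,\omega)e_j\big).
\]
Dropping $\omega$ from the notation, we get from \eqref{eq:chen} and \eqref{eq:bounds}
\begin{equation}\label{eq:hat}
\widehat\WW^j_{s,t}=\widehat\WW^j_{s,u}+\widehat\WW^j_{u,t}+\widehat W_{s,u}W^j_{u,t},\qquad
|\widehat W_{s,t}|\le w(s,t)^{1/p},\qquad |\widehat\WW^j_{s,t}|\le w(s,t)^{2/p}.
\end{equation}

\subsection{Local accumulation and the weight}

For $\alpha>0$, the \textbf{local accumulation} $N([s,t],\alpha)$ is the maximal number of intervals $[a,b]\subset[s,t]$ with disjoint interiors and $w(a,b)^{1/p}\ge\alpha$. The maximum is attained by starting from $s$ and closing each interval as early as possible, so this agrees with the definition by successive hitting times in \cite{BCD}. We write $N(s,t):=N([s,t],1)$. By super-additivity, $N(s,t)\le w(s,t)$.

\begin{lem}\label{lem:weight}
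Assume $\langle 2^{N(0,T)}\rangle_{16}<\infty$. For $\lambda>0$ large enough, the process
\[
\rho_t:=\sup_{0\le s\le t}e^{\lambda s}\,2^{N(s,t)}\in[1,\infty)
\]
is nondecreasing and satisfies, for all $\omega\in\Omega$ and $(u,t)\in\cS$,
\begin{align}
2\rho_u(\omega)&\le\rho_t(\omega)\qquad\text{if }w(u,t,\omega)\ge1,\label{eq:double}\\
\langle\rho_t\rangle_{16}&\le2\rho_t(\omega).\label{eq:rhoaverage}
\end{align}
\end{lem}

\begin{proof}
For $s\le u\le t$ we have $N(s,t)\ge N(s,u)$, and $N(s,t)\ge N(s,u)+1$ if $w(u,t)\ge1$. This gives monotonicity and \eqref{eq:double}. Next,\footnote{By compactness, $N(s,t)$ is upper semicontinuous in $(s,t,w)\in\cS\times\mathcal C(\cS;\RR_+)$, for super-additive $w$. Hence $\rho_t$ and $G_\lambda$ are upper semicontinuous functions of $w$, and are random variables.}
\[
e^{\lambda t}\le\rho_t\le e^{\lambda t}G_\lambda,\qquad\text{where}\quad
G_\lambda:=\sup_{(a,b)\in\cS}e^{-\lambda(b-a)}\,2^{N(a,b)}\le2^{N(0,T)} .
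\]
For each $\omega$, uniform continuity of $w$ gives $\eta>0$ such that $N(a,b)=0$ whenever $b-a\le\eta$. Thus $G_\lambda\le1\vee e^{-\lambda\eta}2^{N(0,T)}$, which tends to $1$ as $\lambda\to\infty$. By dominated convergence, $\langle G_\lambda\rangle_{16}\le2$ for large $\lambda$. Then $\langle\rho_t\rangle_{16}\le2e^{\lambda t}\le2\rho_t(\omega)$.
\end{proof}

\section{Controlled Paths and Their Integrals}\label{sec:controlled}

\subsection{Controlled Paths}

Fix $\omega\in\Omega$, and call an interval $[s,u]$ \textbf{short} if $w(s,u,\omega)\le1$. We measure regularity on short intervals only.

\begin{defn}
Let $E$ be a Banach space. Given paths $Z:[0,T]\to E$ and $Z':[0,T]\to\mathscr L(U,E)$, set $R^Z_{s,u}:=Z_{s,u}-Z'_s\widehat W_{s,u}$. Let $[Z]_t$ be the smallest $K\in[0,\infty]$ such that
\[
|Z'_s|\le K,\qquad|Z'_{s,u}|\le Kw(s,u)^{1/p},\qquad|R^Z_{s,u}|\le Kw(s,u)^{2/p}
\]
for all short $[s,u]\subset[0,t]$, and let $\|Z\|_t:=[Z]_t\vee\sup_{s\le t}|Z_s|$. The pair $(Z,Z')$, written $Z$ for brevity, is an \textbf{$\omega$-controlled path} in $E$ if $[Z]_T<\infty$.
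\end{defn}

The seminorm $[Z]_t$ is nondecreasing in $t$, and lower semicontinuous under pointwise convergence of $(Z,Z')$. For short $[s,u]\subset[0,t]$, we have
\begin{equation}\label{eq:short}
|Z_{s,u}|\le2[Z]_t\,w(s,u)^{1/p}.
\end{equation}
In particular $Z$ and $Z'$ are continuous. The next lemma deals with arbitrary intervals.

\begin{lem}\label{lem:long}
Let $Z$ be an $\omega$-controlled path.
\begin{enumerate}
\item[(i)] For all $s\le u\le t$, writing $w=w(s,u)$,
\[
|Z_{s,u}|\le2\big(N(s,u)+1\big)[Z]_t,\qquad|Z'_{s,u}|\le2[Z]_t\,w^{1/p},\qquad|R^Z_{s,u}|\le5[Z]_t\,\big(w^{2/p}+w\big).
\]
\item[(ii)] If $[Z]_t\le\delta\rho_t$ for all $t$, with $\rho$ as in Lemma \ref{lem:weight}, then $|Z_{0,t}|\le6\delta\rho_t$ for all $t$.
\end{enumerate}
\end{lem}

\begin{proof}
By continuity of $w$, there are $s=t_0<\dots<t_n\le t_{n+1}=u$ with $w(t_{k-1},t_k)=1$ for $1\le k\le n$ and $w(t_n,u)<1$. Here $n\le N(s,u)\le w$. By \eqref{eq:short},
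\begin{equation}\label{eq:sum}
|Z_{s,u}|\le2\sum_{k=1}^{n+1}[Z]_{t_k},
\end{equation}
which gives the first bound in (i). The other two hold by definition if $w\le1$. If $w>1$, use $|Z'_{s,u}|\le2[Z]_t$ and $|R^Z_{s,u}|\le\big(2(w+1)+w^{1/p}\big)[Z]_t\le5w[Z]_t$.

For (ii), take $[s,u]=[0,t]$. By \eqref{eq:double}, $\rho_{t_k}\le2^{k-n}\rho_t$ for $k\le n$, so the sum in \eqref{eq:sum} is at most $3\delta\rho_t$.
\end{proof}

We now let $\omega$ vary. A \textbf{controlled process} is a pair $X=(X,X')$ of stochastic processes, with values in $\RR^d$ and $\RR^{d\times m}$, such that $X(\omega)$ is an $\omega$-controlled path for every $\omega$. Here the matrix $X'_s(\omega)$ acts on the first factor of $U$, so that $R^X_{s,u}=X_{s,u}-X'_sW_{s,u}$. Each $[X]_t$ is then a random variable.\footnote{The inequality $[X]_t\le K$ says that a certain continuous function of $(s,u,X,X',W,w)$ has a nonpositive maximum over $\{s\le u\le t:\ w(s,u)\le1\}$. This maximum is upper semicontinuous in $(X,X',W,w)$.} We record the particle and the displacement of the population in a single path, depending linearly on $X$:
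\[
\widehat X_t(\omega):=\big(X_t(\omega),\,X_{0,t}(\cdot)\big),\qquad
\widehat X'_t(\omega)(a,H):=\big(X'_t(\omega)a,\ X'_t(\cdot)H(\cdot)\big)\quad\text{for }(a,H)\in U.
\]

\begin{lem}\label{lem:lift}
Let $r\in\{2,4\}$, and let $X$ be a controlled process with $\langle[X]_T\rangle_{4r}<\infty$. For every $\omega$, the path $\widehat X(\omega)$ is $\omega$-controlled in $E_r$, and
\[
[\widehat X(\omega)]_t\le[X(\omega)]_t\vee20\,\big\langle[X]_t\big\rangle_{4r},\qquad0\le t\le T.
\]
\end{lem}

\begin{proof}
Only the second component needs an argument. It lies in $\LL^r$, since $|X_{0,t}|\le2(w(0,T)+1)[X]_T$, and its remainder is $R^X_{s,u}(\cdot)$. Let $[s,u]\subset[0,t]$ be such that $h:=w(s,u,\omega)\le1$. By \eqref{eq:average}, and since $p\ge2$, the random variable $w=w(s,u,\cdot)$ satisfies
\[
\langle w^{1/p}\rangle_{16}\le2h^{1/p},\qquad\langle w^{2/p}+w\rangle_8\le4h^{2/p}.
\]
Put $\kappa:=\langle[X]_t\rangle_{4r}$. Lemma \ref{lem:long}(i), applied at each point of $\Omega$, and the Cauchy--Schwarz inequality give
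\[
\langle X'_s\rangle_{2r}\le\kappa,\qquad\langle X'_{s,u}\rangle_{2r}\le4\kappa h^{1/p},\qquad\langle R^X_{s,u}\rangle_r\le20\kappa h^{2/p}.
\]
To conclude, note that multiplication by a random matrix $M$ maps $\LL^8\subset\LL^{2r}$ into $\LL^r$ with norm at most $\langle M\rangle_{2r}$.
\end{proof}

\subsection{Rough Integral}

We use the sewing lemma \cite{Lyons,Gubinelli,FdlP} in the following form. \emph{Let $\theta>1$, and let $\Xi$ be an $\RR^d$-valued function such that $|\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}|\le Kw(s,t)^\theta$ for all $s\le u\le t$ in some interval. For $[s,t]$ in that interval, the sums $\sum_i\Xi_{t_i,t_{i+1}}$ over partitions of $[s,t]$ converge as the mesh tends to zero. The limit $I_{s,t}$ is additive, and}
\[
|I_{s,t}-\Xi_{s,t}|\le2^\theta\zeta(\theta)\,Kw(s,t)^\theta .
\]
For completeness, here is Young's argument. A partition into $n\ge2$ intervals has an inner point with $w(t_{i-1},t_{i+1})\le2w(s,t)/(n-1)$. Removing such points one by one proves the displayed bound for every Riemann sum in place of $I_{s,t}$. Applied on each interval of a fine partition, this bound shows that the sums are Cauchy.

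Fix $\omega$ again. To an $\omega$-controlled path $Y$ in $\RR^{d\times m}$ we associate
\begin{equation}\label{eq:germ}
\Xi_{s,t}:=Y_sW_{s,t}+\sum_{j=1}^m\big(Y'_s\widehat\WW^j_{s,t}\big)e_j .
\end{equation}

\begin{prop}\label{prop:integral}
The Riemann sums of $\Xi$ over $[0,t]$ converge to a limit $I_t=:\int_0^tY\,d\boldsymbol W$. The path $I$, with derivative $I':=Y$ acting on the first factor of $U$, is $\omega$-controlled in $\RR^d$, and
\[
[I]_t\le C\,\|Y\|_t,\qquad0\le t\le T.
\]
\end{prop}

\begin{proof}
By \eqref{eq:hat},
\[
\Xi_{s,u}+\Xi_{u,t}-\Xi_{s,t}=R^Y_{s,u}W_{u,t}+\sum_{j=1}^m\big(Y'_{s,u}\widehat\WW^j_{u,t}\big)e_j .
\]
In view of Lemma \ref{lem:long}(i), the sewing lemma applies on $[0,T]$ with $\theta=3/p$ and some finite $K$. On a short interval $[s,u]\subset[0,t]$ it applies with $K=(m+1)[Y]_t$, whence
\[
|R^I_{s,u}|\le|I_{s,u}-\Xi_{s,u}|+m[Y]_t\,w(s,u)^{2/p}\le C[Y]_t\,w(s,u)^{2/p}.
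\]
The bounds on $I'=Y$ follow from the definition of $\|Y\|_t$ and from \eqref{eq:short}.
\end{proof}

\subsection{Composition with Nonlinear Maps}\label{sec:nonlinear}

The image $g(Z)$ of an $\omega$-controlled path is always given the derivative $Dg(Z)Z'$.

\begin{prop}\label{prop:composition}
Let $g:E\to V$ be a map between Banach spaces with $\|g\|_{C^{1,1}}<\infty$. Let $Z,\bar Z$ be $\omega$-controlled paths in $E$ with $|Z'|\le1$ and $|\bar Z'|\le1$. Then, for all $t$,
\begin{equation}\label{eq:comp1}
\|g(Z)\|_t\le3\,\|g\|_{C^{1,1}}\big(1+[Z]_t\big).
\end{equation}
If moreover $\|Dg\|_{C^{1,1}}<\infty$, then
\begin{equation}\label{eq:comp2}
\|g(Z)-g(\bar Z)\|_t\le18\,\|Dg\|_{C^{1,1}}\big(1+[Z]_t\vee[\bar Z]_t\big)\,\|Z-\bar Z\|_t .
\end{equation}
\end{prop}

\begin{proof}
Let $M:=\|g\|_{C^{1,1}}$. Both $g(Z)$ and $Dg(Z)Z'$ are bounded by $M$. Let $[s,u]\subset[0,t]$ be short and write $w=w(s,u)$. By \eqref{eq:short}, the increment of $Dg(Z)Z'$ is at most $M(|Z_{s,u}|+|Z'_{s,u}|)\le3M[Z]_tw^{1/p}$. With $v:=Z'_s\widehat W_{s,u}$, we have
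\[
R^{g(Z)}_{s,u}=\big\{g(Z_u)-g(Z_s+v)\big\}+\big\{g(Z_s+v)-g(Z_s)-Dg(Z_s)v\big\}.
\]
Hence $|R^{g(Z)}_{s,u}|\le M(|R^Z_{s,u}|+|v|^2)\le M([Z]_t+1)w^{2/p}$. This proves \eqref{eq:comp1}.

Next, let $\Delta:=Z-\bar Z$, and let $G$ be an $\omega$-controlled path in $\mathscr L(E,V)$. Give the product $G\Delta$ the derivative $y\mapsto(G'y)\Delta+G\Delta'y$. Then
\begin{align*}
(G\Delta)'_{s,u}\,y&=(G'_{s,u}y)\Delta_u+(G'_sy)\Delta_{s,u}+G_{s,u}\Delta'_uy+G_s\Delta'_{s,u}y,\\
R^{G\Delta}_{s,u}&=R^G_{s,u}\Delta_s+G_sR^\Delta_{s,u}+G_{s,u}\Delta_{s,u},
\end{align*}
so \eqref{eq:short} yields $\|G\Delta\|_t\le6\|G\|_t\|\Delta\|_t$. Now
\[
g(Z)-g(\bar Z)=\int_0^1G^\theta\Delta\,d\theta,\qquad G^\theta:=Dg(\bar Z+\theta\Delta).
\]
The same identity holds for the derivatives, because the symmetry of $D^2g$ gives $\frac{d}{d\theta}\big\{G^\theta(\bar Z'+\theta\Delta')\big\}=(G^\theta\Delta)'$. We obtain \eqref{eq:comp2} by bounding $\|G^\theta\|_t$ with \eqref{eq:comp1}, applied to $Dg$.
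\end{proof}

It is important that \eqref{eq:comp1} is affine in $[Z]_t$, as this will give the a priori bound on solutions.

We turn to the coefficient $\F:\RR^d\times\mathcal P_2(\RR^d)\to\RR^{d\times m}$, where $\mathcal P_2(\RR^d)$ is the set of probability measures with a finite second moment. Following Lions, a function of a measure $\mu$ and of some Euclidean variables is called $C^1$ if it becomes continuously Fr\'echet differentiable after the substitution $\mu=\cL(Z)$, $Z\in\LL^2(\Omega;\RR^d)$. The gradient of $\F$ in $Z$ is then of the form $D_\mu\F(x,\mu)(Z)$, for a function $z\mapsto D_\mu\F(x,\mu)(z)$; see \cite[Chapter 5]{CD}. We write $D^2_\mu\F(x,\mu)(z,\cdot)$ for the derivative of $D_\mu\F(x,\mu)(z)$ in $\mu$. A tilde denotes the copy of a random variable on a second factor $\Omega$.

\medskip
\noindent\textbf{Regularity assumptions --} \emph{The functions $\F$, $\partial_x\F$ and a version of $(x,\mu,z)\mapsto D_\mu\F(x,\mu)(z)$ are $C^1$. Moreover, as functions of $(x,Z)\in E_2$, with $\mu=\cL(Z)$:}
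\begin{itemize}
\item \emph{$\F(x,\mu)$, $\partial_x\F(x,\mu)$ and $D_\mu\F(x,\mu)(Z)\in\LL^2(\Omega)$ are bounded by $\Lambda$, and the last one is $\Lambda$-Lipschitz in $Z$;}
\item \emph{the following are bounded by $\Lambda$ and $\Lambda$-Lipschitz:}
\begin{gather*}
\partial_x^2\F(x,\mu),\qquad D^2_\mu\F(x,\mu)(Z,\widetilde Z)\in\LL^2(\Omega^2),\\
D_\mu\partial_x\F(x,\mu)(Z),\quad\partial_xD_\mu\F(x,\mu)(Z),\quad\partial_zD_\mu\F(x,\mu)(Z)\ \in\LL^2(\Omega).
\end{gather*}
\end{itemize}

Fix $X_0\in\LL^2(\Omega;\RR^d)$, and set
\[
f(x,Z):=\F\big(x,\cL(X_0+Z)\big),\qquad(x,Z)\in E_2 .
\]
The function $f$ need not be twice Fr\'echet differentiable on $E_2$, but its restriction $f_4$ to $E_4$ is; compare \cite{FHL}. This is our only computation with second order Lions derivatives.

\begin{lem}\label{lem:f}
We have $\|f\|_{C^{1,1}}\le C\Lambda$ on $E_2$, and $\|f_4\|_{C^{1,1}}\vee\|Df_4\|_{C^{1,1}}\le C\Lambda$ on $E_4$.
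\end{lem}

\begin{proof}
Let $\xi=(x,Z)$, $h=(a,H)$ and $k=(b,K)$. Derivatives of $\F$ are evaluated at $x$, $\cL(X_0+Z)$, $X_0+Z$ and its copy. We have
\[
Df(\xi)k=\partial_x\F\,b+\EE\big[D_\mu\F\,K\big].
\]
The first bullet shows that $f$ and $Df$ are bounded and that $D_\mu\F$ is Lipschitz in $Z$. The bounds on $\partial_x^2\F$, $D_\mu\partial_x\F$ and $\partial_xD_\mu\F$ show that $\partial_x\F$ is Lipschitz in $(x,Z)$ and that $D_\mu\F$ is Lipschitz in $x$. Thus $\|f_4\|_{C^{1,1}}\le\|f\|_{C^{1,1}}\le C\Lambda$.

For $h,k\in E_4$, define
\begin{align*}
B(\xi)(h,k):={}&\partial_x^2\F\,[b,a]+\EE\Big[D_\mu\partial_x\F\,[b,H]+\partial_xD_\mu\F\,[K,a]+\partial_zD_\mu\F\,[K,H]\Big]\\
&+\EE\widetilde\EE\Big[D^2_\mu\F\,[K,\widetilde H]\Big].
\end{align*}
By the second bullet and H\"older's inequality with exponents $(2,4,4)$, the map $B$, with values in the bilinear maps on $E_4$, is bounded by $C\Lambda$ and $C\Lambda$-Lipschitz. Apply the chain rule along the segment $\xi+\theta h$ to $\partial_x\F$ and, at each point of $\Omega$, to $D_\mu\F$. The same H\"older bound justifies Fubini's theorem, and we get
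\[
\big(Df(\xi+h)-Df(\xi)\big)k=\int_0^1B(\xi+\theta h)(h,k)\,d\theta .
\]
Since $B$ is Lipschitz, it follows that $Df_4$ is Fr\'echet differentiable with derivative $B$.
\end{proof}

\section{Solving the Equation}\label{sec:solving}

The following is Definition 4.1 of \cite{BCD}, with the rough integral written out. In the notation used there, $X'=\delta_xX$ and $\delta_\mu X=0$.

\begin{defn}\label{def:solution}
A \textbf{solution} of \eqref{eq:main} is a pair $(X,X')$ of continuous processes with values in $\RR^d$ and $\RR^{d\times m}$, with $X$ starting from $X_0$, which has the following two properties.
\begin{enumerate}
\item[(a)] With the convention $0/0=0$, the random variable
\[
\tn X:=\sup_{s<t}\frac{|X_{s,t}|}{w(s,t)^{1/p}}+\sup_{s<t}\frac{|X'_{s,t}|}{w(s,t)^{1/p}}+\sup_{s<t}\frac{|X_{s,t}-X'_sW_{s,t}|}{w(s,t)^{2/p}}
\]
is finite and belongs to $\LL^8$.
\item[(b)] Write $\mu_t:=\cL(X_t)$. For almost every $\omega$ and all $t$, we have $X'_t(\omega)=\F(X_t(\omega),\mu_t)$, and $X_{0,t}(\omega)$ is the limit of the Riemann sums over $[0,t]$ of
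\begin{equation}\label{eq:solgerm}
\begin{aligned}
&\F\big(X_s(\omega),\mu_s\big)W_{s,u}(\omega)+\partial_x\F\big(X_s(\omega),\mu_s\big)\cdot X'_s(\omega)\WW_{s,u}(\omega)\\
&\qquad+\EE\Big[D_\mu\F\big(X_s(\omega),\mu_s\big)\big(X_s(\cdot)\big)\cdot X'_s(\cdot)\WW^{\indep}_{s,u}(\cdot,\omega)\Big].
\end{aligned}
\end{equation}
Here $A\cdot M:=\sum_jA(Me_j)e_j$, for $A\in\mathscr L(\RR^d,\RR^{d\times m})$ and $M\in\RR^{d\times m}$.
\end{enumerate}
\end{defn}

We first make the coefficient small, by the usual rescaling. For $\alpha>0$, the substitution
\[
\big(W,\ \WW,\ \WW^{\indep},\ w,\ \F,\ X'\big)\longmapsto
\big(\alpha^{-1}W,\ \alpha^{-2}\WW,\ \alpha^{-2}\WW^{\indep},\ \alpha^{-p}w,\ \alpha\F,\ \alpha X'\big)
\]
preserves the conditions of Section \ref{sec:setup} and the notion of solution. It turns $\Lambda$ into $\alpha\Lambda$, and the new $N(0,T)$ is the old $N([0,T],\alpha)$. Taking $\alpha=\varepsilon/\Lambda$, we may therefore assume from now on that
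\[
\Lambda=\varepsilon\qquad\text{and}\qquad\big\langle2^{N(0,T)}\big\rangle_{16}<\infty .
\]
The number $\varepsilon\in(0,1]$ is chosen so that Propositions \ref{prop:ball} and \ref{prop:contraction} below hold; it depends only on $p,d,m$.

Let $\cD$ be the set of controlled processes $X$ starting from $X_0$ such that $|X'_t(\omega)|\le1$ for all $t,\omega$, and $\langle[X]_T\rangle_8<\infty$. For $X\in\cD$, the path $\widehat X(\omega)$ is $\omega$-controlled in $E_2$ by Lemma \ref{lem:lift}, and $|\widehat X'|\le1$. We can thus define the \textbf{Picard map}
\[
(\Gamma X)_t(\omega):=X_0(\omega)+\int_0^tf\big(\widehat X(\omega)\big)\,d\boldsymbol W,\qquad
(\Gamma X)'_t(\omega):=f\big(\widehat X_t(\omega)\big)=\F\big(X_t(\omega),\cL(X_t)\big).
\]
For $Y=f(\widehat X(\omega))$, the expression \eqref{eq:germ} is exactly \eqref{eq:solgerm}. It is measurable in $\omega$ by Fubini's theorem, so $\Gamma X$ is a controlled process. For $X\in\cD$, condition (b) says that $\Gamma X=X$ almost surely.

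\subsection{An Invariant Ball}

Let
\[
\cB:=\big\{X\in\cD:\ [X(\omega)]_T\le1\text{ for every }\omega\big\}.
\]
This set contains the constant process $(X_0,0)$.

\begin{prop}\label{prop:ball}
For $\varepsilon$ small enough, $\Gamma$ maps $\cB$ into itself, and every fixed point of $\Gamma$ in $\cD$ belongs to $\cB$.
\end{prop}

\begin{proof}
Let $X\in\cD$. Proposition \ref{prop:integral}, the estimate \eqref{eq:comp1} in $E_2$ and Lemma \ref{lem:f} give $[\Gamma X(\omega)]_T\le C\varepsilon\big(1+[\widehat X(\omega)]_T\big)$. By Lemma \ref{lem:lift} with $r=2$, we therefore have, for small $\varepsilon$,
\[
[\Gamma X(\omega)]_T\le\tfrac13\Big(1+[X(\omega)]_T+\big\langle[X]_T\big\rangle_8\Big).
\]
The first claim follows. If $\Gamma X=X$, then $k:=[X]_T$ satisfies $2k\le1+\langle k\rangle_8$ everywhere. Taking $\LL^8$-norms gives $\langle k\rangle_8\le1$, and hence $k\le1$ everywhere.
\end{proof}

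\subsection{The Contraction}

With $\rho$ as in Lemma \ref{lem:weight}, we set, for $X,Y\in\cB$,
\[
\dist(X,Y):=\sup_{\omega\in\Omega}\ \sup_{0\le t\le T}\frac{[X(\omega)-Y(\omega)]_t}{\rho_t(\omega)}\le2 .
\]
By Lemma \ref{lem:long}(ii),
\begin{equation}\label{eq:sup}
|X_t-Y_t|\vee|X'_t-Y'_t|\le6\rho_t\dist(X,Y).
\end{equation}
Hence $\dist$ is a distance, and a Cauchy sequence converges at every $(t,\omega)$. By lower semicontinuity of $[\,\cdot\,]_t$, its limit belongs to $\cB$ and is also a limit for $\dist$. So $\cB$ is a complete metric space.

\begin{prop}\label{prop:contraction}
For $\varepsilon$ small enough, $\dist(\Gamma X,\Gamma Y)\le\frac12\dist(X,Y)$ for all $X,Y\in\cB$.
\end{prop}

\begin{proof}
Let $\Delta:=X-Y$ and $\delta:=\dist(X,Y)$, and fix $\omega$ and $t$. We now work in $E_4$ and use Lemma \ref{lem:lift} with $r=4$. The paths $\widehat X(\omega)$ and $\widehat Y(\omega)$ have seminorms at most $20$ and derivatives bounded by $1$. Their difference is $\widehat\Delta(\omega)$. By the same lemma, \eqref{eq:sup} and \eqref{eq:rhoaverage},
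\[
\|\widehat\Delta(\omega)\|_t\le20\,\delta\,\big(\rho_t(\omega)\vee\langle\rho_t\rangle_{16}\big)\le40\,\delta\rho_t(\omega).
\]
The rough integral is linear in the integrand. Proposition \ref{prop:integral}, the estimate \eqref{eq:comp2} for $g=f_4$ and Lemma \ref{lem:f} thus give
\[
[\Gamma X(\omega)-\Gamma Y(\omega)]_t\le C\,\big\|f(\widehat X(\omega))-f(\widehat Y(\omega))\big\|_t
\le C\varepsilon\,\|\widehat\Delta(\omega)\|_t\le C\varepsilon\,\delta\rho_t(\omega).
\]
It suffices to take $C\varepsilon\le\frac12$.
\end{proof}

\subsection{Well-posedness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Existence --} By Banach's theorem, $\Gamma$ has a fixed point $X\in\cB$. It satisfies (b) for every $\omega$. Since $[X]_T\le1$, the three ratios in (a) are at most $2$, $1$ and $1$ on short intervals. On the other intervals, Lemma \ref{lem:long}(i) bounds them by $2N+2$, $2$ and $2N+3$, where $N=N(0,T)$. Hence $\tn X\le4N+7$, which belongs to $\LL^8$.

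\smallskip
\noindent\textbf{Uniqueness --} Let $Y$ be any solution. Remove from $\Omega$ the null set on which (b) fails for $Y$. This affects neither the spaces $\LL^r$, nor $\Gamma$, nor any of the above estimates. We then have $|Y'|\le\varepsilon\le1$ and $[Y]_T\le1\vee\tn Y\in\LL^8$, so $Y$ is a fixed point of $\Gamma$ in $\cD$. It belongs to $\cB$ by Proposition \ref{prop:ball}, and it equals $X$ by Proposition \ref{prop:contraction}.
\end{proof}

\begin{rem}
By \eqref{eq:sup}, the Picard iterates $X^n$ started from $(X_0,0)$ satisfy $|X^n_t-X_t|\le6\cdot2^{-n}\rho_t$ for all $t\in[0,T]$ and all $\omega$.
\end{rem}

\begin{rem}
As observed in \cite{BCD}, two controls $w_1,w_2$ satisfying \eqref{eq:tails} lead to the same solution. Indeed, a solution for either of them is a solution for $w_1+w_2$. The local accumulation of this sum at level $\alpha$ is at most the sum of those of $w_1$ and $w_2$ at level $2^{-1/p}\alpha$, so Theorem \ref{thm:main} applies to it.
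\end{rem}

\end{document}
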